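\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\ol}{\overline}

\begin{document}

\title{Hermitian forms for the Lawrence--Krammer\\ representations of Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lawrence--Krammer representation of a braid group preserves a Hermitian form. Queffelec asked whether the same is true for other Artin groups. We show that the representation defined by Paris preserves a non-zero sesquilinear form only in spherical type. We also show that every simply laced Artin group has a Lawrence--Krammer representation that does preserve a non-degenerate Hermitian form.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite connected graph without loops or multiple edges. Its Artin group $A$ has a generator $\sigma_i$ for each vertex $i$, and relations
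\begin{itemize}
\item $\sigma_i\sigma_j=\sigma_j\sigma_i$ if $i$ and $j$ are not adjacent,
\item $\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$ if $i$ and $j$ are adjacent.
\end{itemize}
Adding the relations $\sigma_i^2=1$ gives a Coxeter group $W$. We call $\Gamma$ \emph{spherical} if $W$ is finite.

When $\Gamma$ is a path, $A$ is a braid group. Bigelow \cite{Big} and Krammer \cite{Kra} proved that its Lawrence--Krammer representation is faithful. Cohen and Wales \cite{CW} and Digne \cite{Dig} extended this representation to all spherical graphs, and Paris \cite{Par} extended it to all graphs without triangles. It has a basis indexed by the positive roots of $W$, so it is usually infinite dimensional.

Budney \cite{Bud} and Song \cite{Song} found an invariant Hermitian form in the case of braid groups. In \cite[Problem 4]{Que}, Queffelec asks whether the representation is unitary in general. Here we decide when there is an invariant Hermitian form.

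The answer has two parts, because outside spherical type the representation depends on some choices. Theorem \ref{thm:main} says that for every $\Gamma$ these choices can be made so that a non-degenerate Hermitian form is preserved. Theorem \ref{thm:paris} says that the choice made by Paris has this property if and only if $\Gamma$ is spherical.

The method is to treat all choices at once. An invariant form turns out to have only three terms as a polynomial in one of the two parameters, and its leading term determines the representation. Section \ref{sec:leading} describes the possible leading terms by linear equations. Section \ref{sec:pairing} shows that each of the resulting representations is paired with another one. This gives an involution of an affine space. It is not an affine map, but it is triangular, and in Section \ref{sec:form} we find a fixed point by repeated averaging.

The closest earlier work on the form is that of Budney and Song, and of Marin \cite{Mar}, who studies these representations for finite reflection groups using monodromy. Budney obtains his form from intersections in a configuration space. Our construction uses only the root system, which is why it applies to infinite $W$. Budney's conclusion is stronger in one respect: his form is definite for suitable complex values of the parameters. We prove this only on the span of any given finite set of roots, and we do not obtain a representation on a Hilbert space.

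The framework of Section \ref{sec:reps} is due to Castella \cite{Cas}, who found that there are many choices in affine type. The rank one operators used there are the ones that appear in the Birman--Murakami--Wenzl algebra \cite{Zin,CGW}. The recursion in Section \ref{sec:leading} is analogous to the one for the $R$--polynomials of Kazhdan and Lusztig \cite{KL}.

Our notation is as follows.
\begin{itemize}
\item $\Lambda=\mathbb{Q}[v^{\pm1}]$, $R=\Lambda[a^{\pm1}]$, and $K$ is the field of fractions of $R$.
\item Conjugation is given by $\bar v=v^{-1}$ and $\bar a=a^{-1}$. Sesquilinear forms are conjugate linear in the second variable.
\item $m=v-v^{-1}$, so that $\bar m=-m$.
\item $\Phi^+$ is the set of positive roots of $W$, with simple roots $\alpha_i$ and simple reflections $s_i$. We have $(\alpha_i,\alpha_i)=2$, and for $i\ne j$ the product $(\alpha_i,\alpha_j)$ is $-1$ if $i,j$ are adjacent and $0$ otherwise.
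\item For $\beta\in\Phi^+\setminus\{\alpha_i\}$, we say that $i$ \emph{raises}, \emph{fixes} or \emph{lowers} $\beta$ when $(\alpha_i,\beta)$ is negative, zero or positive.
\item $d(\beta)$ is the depth of $\beta$, with $d(\alpha_i)=1$.
\end{itemize}
Recall that $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$, and that every non-simple positive root is lowered by some $i$. If $i$ raises $\beta$ then $d(s_i\beta)=d(\beta)+1$. See \cite[Chapter 4]{BB}.

\section{The representations}
\label{sec:reps}

Let $E$ be the free $\Lambda$--module with basis $x_\beta$ for $\beta\in\Phi^+$. We write $x_i$ for $x_{\alpha_i}$, and $x_{ij}$ for $x_{\alpha_i+\alpha_j}$ when $i,j$ are adjacent. Let $E_i$ be the span of the basis vectors other than $x_i$. Define $\phi_i\colon E\to E$ by $\phi_ix_i=0$ and
$$\phi_ix_\beta=\begin{cases}
mx_\beta+x_{s_i\beta}&\text{if $i$ raises $\beta$,}\\
vx_\beta&\text{if $i$ fixes $\beta$,}\\
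x_{s_i\beta}&\text{if $i$ lowers $\beta$.}
\end{cases}$$
On $E_i$ we have $\phi_i^2=m\phi_i+1$, so there $\phi_i$ has inverse $\phi_i'=\phi_i-m$. If $i$ raises $\beta$ then $\phi_i'x_\beta=x_{s_i\beta}$.

For $i\neq j$ write $E=E'\oplus E''$, where $E'$ is spanned by $x_i$, $x_j$ and (if it exists) $x_{ij}$, and $E''$ is spanned by the other basis vectors. Both summands are preserved by $\phi_i$ and $\phi_j$, and these two maps satisfy the same braid relation as $\sigma_i$ and $\sigma_j$. Indeed, on $E'$ both sides of the relation are zero. On the span of an orbit of $\langle s_i,s_j\rangle$ in $E''$, the maps $\phi_i'$ and $\phi_j'$ give the usual induced module of the rank two Hecke algebra.

\begin{defn}
A \emph{family} $T$ consists of linear maps $T_i\colon E\to\Lambda$ such that $T_i(x_j)=\delta_{ij}$ and, for $i\ne j$,
\begin{itemize}
\item $T_i\phi_j=vT_i$ if $i,j$ are not adjacent,
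\item $T_i\phi_j=T_j\phi_i$ if $i,j$ are adjacent.
\end{itemize}
The \emph{Lawrence--Krammer representation} $V_T$ is $R\otimes_\Lambda E$ with the action
$$\sigma_iz=\phi_iz+aT_i(z)x_i.$$
\end{defn}

We check the relations. If $i,j$ are not adjacent then $\sigma_jx_i=vx_i$ and
$$\sigma_j\sigma_iz=\phi_j\phi_iz+aT_j(\phi_iz)x_j+avT_i(z)x_i,$$
which is symmetric in $i$ and $j$. If they are adjacent, evaluating $T_i\phi_j=T_j\phi_i$ at $x_i$ gives $T_i(x_{ij})=-m$. Hence $\sigma_i\sigma_jx_i=x_j$, and
$$\sigma_i\sigma_j\sigma_iz=\phi_i\phi_j\phi_iz+a\bigl(T_i(\phi_j\phi_iz)x_i+T_j(\phi_iz)(mx_j+x_{ij})+T_i(z)x_j\bigr).$$
This is symmetric because $T_i\phi_j\phi_i=T_j\phi_i^2=mT_j\phi_i+T_j$. Comparing the terms linear in $a$ shows that the two listed conditions are also necessary.

Each $\sigma_i$ is invertible, with $\sigma_i^{-1}x_i=a^{-1}x_i$ and
$$\sigma_i^{-1}z=\phi_i'z-T_i(\phi_i'z)x_i\qquad(z\in E_i).$$
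Therefore
\begin{equation}\label{eq:rankone}
(\sigma_i-\sigma_i^{-1}-m)z=\epsilon_i(z)x_i,
\end{equation}
where $\epsilon_i\colon V_T\to R$ is the linear map with
\begin{equation}\label{eq:eps}
\epsilon_i(x_i)=a-m-a^{-1},\qquad \epsilon_i(z)=aT_i(z)+T_i(\phi_i'z)\quad(z\in E_i).
\end{equation}
By induction on depth, the vectors $x_i$ generate $V_T$ as an $R[A]$--module.

The representation in \cite{Par} has parameters $x,y$ and basis $e_\beta$. It becomes a representation $V_T$ if we put $y=v^{-2}$, $x=av^3$ and $e_\beta=v^{-d(\beta)}x_\beta$, and multiply each generator by $v$. We need only one clause from the definition of its family, namely
\begin{equation}\label{eq:paris}
T_i(x_\beta)=-mv^{2-d(\beta)}\quad\text{whenever $i$ lowers $\beta$.}
\end{equation}

\section{Leading forms}
\label{sec:leading}

We will twice define an object for each root by induction on depth. The following lemma reduces such a definition to computations in rank two.

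Suppose we are given a set $M_\beta$ for each $\beta\in\Phi^+$, a map $L_i\colon M_\beta\to M_{s_i\beta}$ whenever $i$ raises $\beta$, a subset $F_i\subset M_\beta$ whenever $i$ fixes $\beta$, and elements $u_i\in M_{\alpha_i}$.

\begin{lem}\label{lem:extend}
Assume the following for all $i\neq j$.
\begin{enumerate}
\item If $i,j$ are not adjacent then $u_j\in F_i$. If they are adjacent then $L_iu_j=L_ju_i$.
\item If $i$ and $j$ both raise $\beta$, then $L_i$ and $L_j$ satisfy the braid relation on $M_\beta$.
\item Suppose $i$ raises $\beta$, $j$ fixes $\beta$, and $u\in F_j\subset M_\beta$. If $i,j$ are not adjacent then $L_iu\in F_j$. If they are adjacent then $L_jL_iu\in F_i$.
\end{enumerate}
Then there are elements $u_\beta\in M_\beta$ such that $u_{\alpha_i}=u_i$, $u_{s_i\beta}=L_iu_\beta$ whenever $i$ raises $\beta$, and $u_\beta\in F_i$ whenever $i$ fixes $\beta$.
\end{lem}

\begin{proof}
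We use induction on depth. Simple roots are covered by condition 1. If $\beta$ is not simple, choose $j$ lowering $\beta$ and put $u_\beta=L_ju_{s_j\beta}$. Note that if $\beta$ is not in the span of $\alpha_i$ and $\alpha_j$, then its orbit under $\langle s_i,s_j\rangle$ consists of positive roots.

Suppose $i\neq j$ also lowers $\beta$. We must show that $L_iu_{s_i\beta}=u_\beta$. If $\beta=\alpha_i+\alpha_j$, this is condition 1. Otherwise apply condition 2 at the lowest root of the orbit, which is $s_is_j\beta$ or $s_is_js_i\beta$.

Suppose $i$ fixes $\beta$. If $i,j$ are not adjacent then $s_j\beta$ is raised by $j$ and fixed by $i$. If they are adjacent then $\beta$ is not in the span of $\alpha_i$ and $\alpha_j$, and $s_is_j\beta$ is raised by $i$ and fixed by $j$. In either case condition 3 gives $u_\beta\in F_i$.
\end{proof}

\begin{defn}
A \emph{leading form} is a sesquilinear form $B\colon E\times E\to\Lambda$ such that, for every $i$,
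\begin{itemize}
\item $B(x_i,x_i)=1$, and $B(x_i,w)=0$ for $w\in E_i$,
\item $B(\phi_iz,\phi_iw)=B(z,w)$ for $z,w\in E_i$.
\end{itemize}
It is \emph{reduced} if $B(x_\beta,x_\gamma)\equiv\delta_{\beta\gamma}$ modulo $v-1$.
\end{defn}

The average of two leading forms is a leading form.

A leading form $B$ determines a family by $T_i(z)=B(z,x_i)$. To see this, note that $B(\phi_jz,x_i)=B(z,\phi_j'x_i)$ for $i\ne j$ and all $z\in E$, both sides being zero when $z=x_j$. The vector $\phi_j'x_i$ is $x_{ij}$ if $i,j$ are adjacent and $v^{-1}x_i$ otherwise, which gives the required conditions. We write $V_B$ for the representation defined by this family.

\begin{lem}\label{lem:B0}
There is a reduced leading form $B^0$ whose family satisfies \eqref{eq:paris}.
\end{lem}

\begin{proof}
Let every $M_\beta$ be the set of conjugate linear maps $u\colon E\to\Lambda$. If $i$ raises $\beta$, let $L_iu$ equal $u\circ\phi_i$ on $E_i$ and take the value $-mv^{1-d(\beta)}$ at $x_i$. Let $F_i$ consist of those $u$ with $u\circ\phi_i=v^{-1}u$ on $E_i$. Let $u_i$ be $1$ at $x_i$ and zero on $E_i$.

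If $i,j$ are not adjacent then $u_j\in F_i$. If they are adjacent then $L_iu_j$ is $1$ at $x_{ij}$, $-m$ at $x_i$ and $x_j$, and zero on $E''$. This proves condition 1 of Lemma \ref{lem:extend}.

On $E''$, conditions 2 and 3 follow from the braid relation for $\phi_i$ and $\phi_j$. To check them on $E'$, put $c_k=-mv^{2-d(\beta)-k}$. If $i,j$ are not adjacent, then $L_iL_ju$ and $L_jL_iu$ both take the value $c_2$ at $x_i$ and $x_j$, and condition 3 is automatic on $E'$. If they are adjacent, record the values at $(x_i,x_j,x_{ij})$. Applying $L_i$, $L_j$, $L_i$ in turn gives
$$(p,r,s)\mapsto(c_1,\,s-mr,\,r)\mapsto(r-mc_1,\,c_2,\,c_1)\mapsto(c_3,\,c_1-mc_2,\,c_2).$$
Since $c_1-mc_2=c_3$, the last triple is symmetric in $i$ and $j$ and independent of $u$. This gives condition 2. A triple $(p,r,s)$ satisfies the equations of $F_i$ exactly when $s=vr$, so $c_1=vc_2$ gives condition 3.

Put $B^0(x_\beta,w)=u_\beta(w)$. For $w\in E_i$ we have $B^0(\phi_i'x_\beta,w)=B^0(x_\beta,\phi_iw)$ if $i$ raises or fixes $\beta$. The quadratic relation for $\phi_i$ then gives the same equation if $i$ lowers $\beta$. Thus $B^0$ is a leading form, and \eqref{eq:paris} holds by the definition of $L_i$. At $v=1$ the map $\phi_i$ permutes the basis of $E_i$ by $s_i$, so $B^0$ is reduced by induction on depth.
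\end{proof}

\section{A pairing between two representations}
\label{sec:pairing}

Fix a family $T$. Let $U$ be the space of conjugate linear maps $V_T\to K$, with the action $(gu)(w)=u(g^{-1}w)$. From now on, $u_i\in U$ denotes the map
$$u_i(w)=-\ol{\epsilon_i(w)}.$$
By \eqref{eq:rankone}, every $u\in U$ satisfies
\begin{equation}\label{eq:rankoneU}
(\sigma_i-\sigma_i^{-1}-m)u=u(x_i)u_i.
\end{equation}
If $g\sigma_ig^{-1}=\sigma_k$ and $gx_i=cx_k$ with $c\bar c=1$, then conjugating \eqref{eq:rankone} by $g$ shows that $gu_i=cu_k$. Hence $\sigma_iu_i=au_i$. Also $\sigma_ju_i=vu_i$ if $i\ne j$ are not adjacent, and $\sigma_i\sigma_ju_i=u_j$ if they are adjacent. In the last case $u_j(x_i)=-m$, so applying \eqref{eq:rankoneU} to $u_j$ gives
\begin{equation}\label{eq:uij}
(\sigma_j-m)u_i=(\sigma_i-m)u_j.
\end{equation}
Call this element $u_{ij}$.

Let $U_1$ be the $\Lambda$--module of those $u\in U$ whose restriction to $E$ has the form $au^++u^0+a^{-1}u^-$, where $u^+,u^0,u^-$ take values in $\Lambda$. It contains each $u_i$, and $u_i^+$ is $1$ at $x_i$ and zero on $E_i$. For $u\in U_1$ put
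$$\psi_iu=\sigma_iu-a\,u^+(x_i)\,u_i.$$
Write $u(x_i)=ac_++c_0+a^{-1}c_-$. The formulas of Section \ref{sec:reps} give, for $w\in E_i$,
\begin{equation}\label{eq:psi}
\begin{aligned}
(\psi_iu)(w)&=u(\phi_i'w)+c_+\ol{T_i(w)}-(c_0+a^{-1}c_-)\ol{T_i(\phi_i'w)},\\
(\psi_iu)(x_i)&=a(c_0+mc_+)+c_++c_-.
\end{aligned}
\end{equation}
In particular $\psi_i$ preserves $U_1$. Note that $\psi_iu_i=0$, and that $\psi_iu_j=\sigma_iu_j$ for $j\neq i$.

\begin{lem}\label{lem:psi}
The maps $\psi_i$ satisfy the braid relations, and
$$(\psi_i^2-m\psi_i-1)u=u^-(x_i)u_i.$$
\end{lem}

\begin{proof}
Fix $i\ne j$, and let $N\subset U_1$ be the $\Lambda$--span of $u_i$, $u_j$ and (if it exists) $u_{ij}$. By \eqref{eq:psi}, $u_{ij}^+(x_{ij})=1$. Thus $u\mapsto u^+$ is injective on $N$, and so $aN\cap U_1=0$.

If $i,j$ are adjacent then
$$\sigma_i\sigma_j\sigma_iu-\psi_i\psi_j\psi_iu\in a(\Lambda u_i+\Lambda\sigma_iu_j+\Lambda\sigma_i\sigma_ju_i)\subset aN.$$
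Hence $\psi_i\psi_j\psi_iu-\psi_j\psi_i\psi_ju$ lies in $aN\cap U_1$, and is zero. If they are not adjacent, use $\sigma_i\sigma_ju-\psi_i\psi_ju\in aN$ in the same way.

By \eqref{eq:rankoneU}, $(\sigma_i^2-m\sigma_i-1)u=a\,u(x_i)u_i$. By \eqref{eq:psi},
$$\sigma_iu=\psi_iu+ac_+u_i,\qquad\sigma_i^2u=\psi_i^2u+\bigl(a(c_0+mc_+)+a^2c_+\bigr)u_i.$$
Substituting these gives the last assertion.
\end{proof}

\begin{defn}
Let $T'$ be a second family. A \emph{normalized pairing} is an $A$--invariant sesquilinear map $V_{T'}\times V_T\to K$ such that $\langle x_i,w\rangle=u_i(w)$ for all $i$ and $w$.
\end{defn}

\begin{lem}\label{lem:unique}
A normalized pairing is determined by $T$. It satisfies $\langle z,x_i\rangle=\epsilon_i'(z)$, where $\epsilon_i'$ is defined using $T'$. On $E\times E$ it has the form $aP+C+a^{-1}Q$, where $P,C,Q$ take values in $\Lambda$. For $w\in E_i$,
\begin{equation}\label{eq:start}
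C(x_i,w)=-\ol{T_i(\phi_i'w)},\qquad C(x_i,x_i)=-m,
\end{equation}
and if $i$ raises $\beta$ then
\begin{equation}\label{eq:rec}
\begin{aligned}
P(x_{s_i\beta},w)&=P(x_\beta,\phi_iw),\\
P(x_{s_i\beta},x_i)&=C(x_\beta,x_i),\\
C(x_{s_i\beta},w)&=C(x_\beta,\phi_iw)+P(x_\beta,x_i)\ol{T_i(w)}-C(x_\beta,x_i)\ol{T_i(\phi_i'w)},\\
C(x_{s_i\beta},x_i)&=P(x_\beta,x_i)-mC(x_\beta,x_i).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The map $\theta\colon V_{T'}\to U$ given by $\theta z=\langle z,\cdot\rangle$ is equivariant and takes $x_i$ to $u_i$. Comparing \eqref{eq:rankone} with \eqref{eq:rankoneU} gives $(\theta z)(x_i)=\epsilon_i'(z)$.

Suppose $i$ raises $\beta$ and $\theta x_\beta\in U_1$. By \eqref{eq:eps}, the element $u=\theta x_\beta$ has $c_+=T_i'(x_\beta)$ and $c_-=0$. Hence
$$\theta x_{s_i\beta}=(\sigma_i-m)u-aT_i'(x_\beta)u_i=(\psi_i-m)u.$$
By induction, every $\theta x_\beta$ lies in $U_1$ and is determined by $T$. Equations \eqref{eq:start} and \eqref{eq:rec} follow by taking coefficients of powers of $a$ in \eqref{eq:eps} and \eqref{eq:psi}.
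\end{proof}

\begin{lem}\label{lem:dual}
For every leading form $B$ there is a unique leading form $B^\dagger$ for which there is a normalized pairing $V_{B^\dagger}\times V_B\to R$ with $P=B^\dagger$. Moreover $B^{\dagger\dagger}=B$. If $B$ is reduced then so is $B^\dagger$, and $C\equiv0$ modulo $v-1$.
\end{lem}

\begin{proof}
Let $T$ be the family of $B$. Consider the $\Lambda$--module
$$M=\{(z,u)\in E\times U_1: u^-(w)=-\ol{B(w,z)}\text{ for all }w\in E\}.$$
It contains $(x_i,u_i)$, which is killed by the map $\Psi_i=(\phi_i,\psi_i)$. If $(z,u)\in M$ and $z\in E_i$ then $u^-(x_i)=0$. By \eqref{eq:psi} we then have $(\psi_iu)^-(x_i)=0$ and
$$(\psi_iu)^-(w)=-\ol{B(\phi_i'w,z)}=-\ol{B(w,\phi_iz)}\qquad(w\in E_i).$$
Thus $\Psi_i$ preserves $M$. By Lemma \ref{lem:psi}, the $\Psi_i$ satisfy the braid relations, and $\Psi_i^2=m\Psi_i+1$ on the pairs with $z\in E_i$.

We apply Lemma \ref{lem:extend} with $M_\beta=\{u:(x_\beta,u)\in M\}$, $L_i=\psi_i-m$, and $F_i=\{u\in M_\beta:\psi_iu=vu\}$. Condition 1 is given by $\sigma_iu_j=vu_j$ and \eqref{eq:uij}. In conditions 2 and 3 the vector $x_\beta$ lies in $E''$. On the submodule of pairs with $z\in E''$, the maps $\Psi_i$ and $\Psi_j$ have inverses $\Psi_i-m$ and $\Psi_j-m$. Both conditions therefore follow from the braid relation. For the adjacent case of condition 3, we use it in the form $\Psi_i\Psi_j^{-1}\Psi_i^{-1}=\Psi_j^{-1}\Psi_i^{-1}\Psi_j$.

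Define $\theta\colon E\to U_1$ by $\theta x_\beta=u_\beta$. Then $\theta\phi_i=\psi_i\theta$. On a root lowered by $i$ this follows from the quadratic relation, and on the other roots it holds by construction. Put
$$B^\dagger(z,w)=(\theta z)^+(w).$$
By \eqref{eq:psi}, $(\psi_iu)^+(\phi_iw)=u^+(w)$ for $w\in E_i$, so $B^\dagger$ is a leading form. The definition of $\psi_i$ gives
$$\sigma_i\theta z=\theta\phi_iz+aB^\dagger(z,x_i)\,\theta x_i.$$
Thus $\theta$ extends to an equivariant map $V_{B^\dagger}\to U$, and $\langle z,w\rangle=(\theta z)(w)$ is a normalized pairing with $P=B^\dagger$. Uniqueness follows from Lemma \ref{lem:unique}.

Since $(z,\theta z)\in M$, for $z,w\in E$ we have
$$\langle z,w\rangle=aB^\dagger(z,w)+C(z,w)-a^{-1}\ol{B(w,z)}.$$
The reversed pairing $(w,z)\mapsto-\ol{\langle z,w\rangle}$ on $V_B\times V_{B^\dagger}$ is invariant. It is normalized by the formula for $\langle z,x_i\rangle$ in Lemma \ref{lem:unique}, and its coefficient of $a$ is $B$. Hence $B^{\dagger\dagger}=B$.

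If $B$ is reduced then $T_i$ vanishes on $E_i$ at $v=1$. The last assertion follows from \eqref{eq:start} and \eqref{eq:rec} by induction on depth.
\end{proof}

\section{An invariant form}
\label{sec:form}

We now look for a leading form with $B^\dagger=B$. Give the entries $B(x_\beta,x_\gamma)$ and $B^\dagger(x_\beta,x_\gamma)$ \emph{weight} $d(\beta)+d(\gamma)$. Give $C(x_\beta,x_\gamma)$ weight $d(\beta)+d(\gamma)+1$.

\begin{lem}\label{lem:triangular}
Each entry of $B^\dagger$ or $C$ of weight $n$ is the sum of a $\mathbb{Q}$--linear function of the entries of $B$ of weight $n$ and a function of the entries of $B$ of smaller weight. These functions do not depend on $B$.
\end{lem}

\begin{proof}
We use induction on the depth of the first root. The vectors $\phi_ix_\gamma$ and $\phi_i'x_\gamma$ involve only roots of depth at most $d(\gamma)+1$. Thus $T_i(x_\gamma)$ and $T_i(\phi_i'x_\gamma)$ are linear combinations of entries of $B$ of weight at most $d(\gamma)+2$. With \eqref{eq:start}, this deals with simple roots.

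Now take $w=x_\gamma$ in \eqref{eq:rec}. No linear term on the right has greater weight than the left side. The only other terms are the two products in the third line. Each of their factors has weight at most $d(\beta)+2$ or $d(\gamma)+2$, while the left side has weight $d(\beta)+d(\gamma)+2$. So these products depend only on entries of $B$ of smaller weight.
\end{proof}

\begin{thm}\label{thm:main}
For every $\Gamma$ there is a family $T$ such that $V_T$ has an $A$--invariant Hermitian form $H$ with values in $R$ and
$$H(x_\beta,x_\gamma)\equiv-(a-a^{-1})^2\,\delta_{\beta\gamma}\pmod{v-1}.$$
In particular $H$ is non-degenerate. Given a finite set of roots and a unit complex number $a\neq\pm1$, the form is positive definite on the span of the corresponding basis vectors for all unit complex numbers $v$ sufficiently close to $1$.
\end{thm}

\begin{proof}
Put $B_0=B^0$ and
$$B_{n+1}=\tfrac12(B_n+B_n^\dagger).$$
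These are reduced leading forms by Lemmas \ref{lem:B0} and \ref{lem:dual}. We claim that $B_n$ and $B_n^\dagger$ agree in weights less than $n$.

This is vacuous for $n=0$. Suppose it holds for $n$. Then $B_n$, $B_n^\dagger$ and $B_{n+1}$ all agree in weights less than $n$. By Lemma \ref{lem:triangular}, in weights at most $n$ we have
$$B_{n+1}^\dagger=\tfrac12(B_n^\dagger+B_n^{\dagger\dagger})=\tfrac12(B_n^\dagger+B_n)=B_{n+1}.$$
This proves the claim.

It follows that each entry of $B_n$ is eventually constant. Let $B$ be the limit. It is a reduced leading form, since each defining condition involves finitely many entries. By Lemma \ref{lem:triangular}, any given entry of $B^\dagger$ equals that of $B_n^\dagger$ for large $n$. Hence $B^\dagger=B$.

Lemma \ref{lem:dual} now gives a normalized pairing of $V_B$ with itself. The reversed pairing is also normalized, so $\langle w,z\rangle=-\ol{\langle z,w\rangle}$ by Lemma \ref{lem:unique}. Also $\langle x_\beta,x_\gamma\rangle\equiv(a-a^{-1})\delta_{\beta\gamma}$ modulo $v-1$. Thus
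$$H(z,w)=(a^{-1}-a)\langle z,w\rangle$$
is an invariant Hermitian form satisfying the stated congruence. Every finite principal minor of its matrix is non-zero at $v=1$, so it is non-degenerate. The last assertion follows by continuity, since $-(a-a^{-1})^2>0$ for a unit complex number $a\ne\pm1$.
\end{proof}

\section{The representation of Paris}
\label{sec:paris}

We now show that the averaging in Section \ref{sec:form} is needed whenever $W$ is infinite.

\begin{thm}\label{thm:paris}
Let $T$ be a family satisfying \eqref{eq:paris}. Then $V_T$ has a non-zero invariant sesquilinear form with values in $K$ if and only if $\Gamma$ is spherical.
\end{thm}

\begin{proof}
First suppose $\Gamma$ is spherical. By Theorem \ref{thm:main} it is enough to know that there is only one family. This is known \cite{Cas}, but the proof is short. Distinct positive roots have product $0$ or $\pm1$. We express $T_i(x_\beta)$, for non-simple $\beta$, in terms of values at smaller depth.

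Suppose some $j\neq i$ lowers $\beta$, and let $\gamma=\beta-\alpha_j$. If $i,j$ are not adjacent then $T_i(x_\beta)=v^{-1}T_i(x_\gamma)$. If they are adjacent then $T_i(x_\beta)=T_j(\phi_ix_\gamma)-mT_i(x_\gamma)$, and $i$ does not raise $\gamma$. Suppose instead that only $i$ lowers $\beta$. Let $\gamma=\beta-\alpha_i$ and choose $j$ with $(\alpha_j,\gamma)>0$. Then $j$ is adjacent to $i$ and fixes $\beta$, so $vT_i(x_\beta)=T_j(x_\gamma)$.

Now suppose $\Gamma$ is not spherical and $V_T$ has a non-zero invariant form. The operator in \eqref{eq:rankone} is skew-adjoint, so
$$\epsilon_i(x_i)\langle x_i,w\rangle=-\ol{\epsilon_i(w)}\,\langle x_i,x_i\rangle.$$
Since $\sigma_i\sigma_jx_i=x_j$ for adjacent $i,j$, the value $\langle x_i,x_i\rangle$ does not depend on $i$. It is non-zero because the $x_i$ generate $V_T$. After rescaling, the form is a normalized pairing with $T'=T$, and Lemma \ref{lem:unique} applies. In particular $P(z,x_i)=T_i(z)$. By \eqref{eq:paris} and the first line of \eqref{eq:rec}, $P$ satisfies the recursion defining $B^0$. Thus $T$ is the family of $B^0$.

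Let $I$ be the ideal of $\Lambda$ generated by $v-1$. For the rest of the proof we write roots in place of their basis vectors. By Lemmas \ref{lem:B0} and \ref{lem:dual}, all entries of $C$ and all off-diagonal entries of $P$ lie in $I$. We claim that if $(\beta,\gamma)=-1$ then
\begin{equation}\label{eq:first}
P(\beta,\gamma)\equiv0,\qquad C(\beta,\gamma)\equiv-m\pmod{I^2}.
\end{equation}
For simple $\beta$ this follows from \eqref{eq:paris} and \eqref{eq:start}. Otherwise choose $i$ lowering $\beta$ and put $\beta_0=s_i\beta$. Then $\gamma\neq\alpha_i$. Also $\gamma\neq\beta_0$, since $(\beta,\beta_0)=2-(\beta,\alpha_i)^2\neq-1$. We have $\phi_ix_\gamma\in x_{s_i\gamma}+Ix_\gamma$, so \eqref{eq:rec} gives
$$P(\beta,\gamma)\equiv P(\beta_0,s_i\gamma),\qquad C(\beta,\gamma)\equiv C(\beta_0,s_i\gamma)\pmod{I^2}.$$
The claim follows by induction on $d(\beta)$.

Since $\Gamma$ is not spherical, it has a full subgraph of affine type. We use the following facts about the root system of this subgraph \cite[Chapters 4 and 6]{Kac}. The inner product on its root lattice is positive semidefinite, and its radical is generated by a positive vector $\delta$ whose height $h$ is at least $3$. If $\beta$ is a root then so is $\delta-\beta$.

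Choose a vertex $k$ of the subgraph and put $\gamma_1=\delta-\alpha_k$. Given a positive root $\gamma_r$ of the subgraph with height $h-r>1$, choose $i$ lowering it. The height of $\gamma_r-\alpha_i$ is strictly between $0$ and $h$, so this vector is not in the radical. Hence $(\gamma_r,\alpha_i)=1$. Put $\gamma_{r+1}=\gamma_r-\alpha_i$. We end at a simple root $\gamma_{h-1}=\alpha_l$. Let $\beta_r=\delta-\gamma_r$. The vertex that lowers $\gamma_r$ to $\gamma_{r+1}$ raises $\beta_r$ to $\beta_{r+1}$. Thus $d(\beta_r)=r$ and $d(\gamma_r)=h-r$.

For this vertex $i$, the third line of \eqref{eq:rec} reads
\begin{align*}
C(\beta_{r+1},\gamma_{r+1})={}&C(\beta_r,\gamma_r)-mC(\beta_r,\gamma_{r+1})\\
&+P(\beta_r,\alpha_i)\ol{T_i(\gamma_{r+1})}-C(\beta_r,\alpha_i)\ol{T_i(\gamma_r)}.
\end{align*}
Here $(\beta_r,\gamma_{r+1})=(\beta_r,\alpha_i)=-1$ and $T_i(\gamma_{r+1})\in I$. By \eqref{eq:paris} and \eqref{eq:first}, the last three terms are congruent modulo $I^3$ to $m^2$, $0$ and $m^2$. Summing over $r$ gives
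$$C(\beta_{h-1},\alpha_l)-C(\alpha_k,\gamma_1)\equiv2(h-2)m^2\pmod{I^3}.$$

We can also compute the two terms on the left exactly. The roots $s_l\beta_{h-1}$ and $s_k\gamma_1$ have depth $h$, so
\begin{align*}
C(\beta_{h-1},\alpha_l)&=T_l(s_l\beta_{h-1})=-mv^{2-h},\\
C(\alpha_k,\gamma_1)&=-\ol{T_k(s_k\gamma_1)}=-mv^{h-2}.
\end{align*}
Their difference is $m(v^{h-2}-v^{2-h})$, which is congruent to $(h-2)m^2$ modulo $I^3$. Since $h\geq3$ and $m^2\notin I^3$, this is a contradiction.
\end{proof}

\section{Conclusion}

The two smallest interesting graphs can be worked out by hand.

\subsection{An edge}

Here $A$ is the braid group on three strands. In the basis $x_1,x_2,x_{12}$, the normalized pairing has matrix
$$\begin{pmatrix}
D&-m&-m(m+a^{-1})\\
-m&D&-m(m+a^{-1})\\
m(m-a)&m(m-a)&D+m^3
\end{pmatrix},$$
where $D=a-m-a^{-1}$. The coefficient of $a$ is the leading form $B^0$.

\subsection{A triangle}

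Here $\delta=\alpha_1+\alpha_2+\alpha_3$. Let $X_i=T_i(x_{\delta+\alpha_i})$. Equations \eqref{eq:start} and \eqref{eq:rec} show that a non-zero invariant form forces
$$X_i+\ol{X_j}=2m^2\qquad(i\neq j).$$
Formula \eqref{eq:paris} gives $X_i=-mv^{-1}$, for which the left side is $m^2$. This is the smallest instance of the factor of two in the proof of Theorem \ref{thm:paris}.

\subsection{Open questions}

\begin{itemize}
\item For which $\Gamma$ can the form be made positive definite on the whole of $V_T$, at unit complex parameters with $v\neq\pm1$?
\item Can the family in Theorem \ref{thm:main} be chosen with integer coefficients, or be given by a closed formula?
\end{itemize}

The first question asks for the full analogue of Budney's theorem. Theorem \ref{thm:main} does not answer it, because the neighborhood of $v=1$ that it provides may shrink as the finite set of roots grows.

As for the second, the only division in our construction occurs in the averaging. The family we obtain therefore has values in $\mathbb{Z}[\frac12][v^{\pm1}]$.

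\end{document}
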